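\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb E}
\newcommand{\Pw}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\LARGE $p$-jump processes and branching with disasters:\\ a short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 60J80} (Primary) {\tt 60J25, 60F10} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Piecewise deterministic Markov process, binomial disasters, monotone Markov process, change of measure, survival probability}}

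\begin{abstract}
\noindent
Hermann and Pfaffelhuber described the long-time behaviour of a one-dimensional flow which is multiplied by $p$ at the points of a Poisson process. We give a short proof of their limit theorem, under slightly weaker assumptions and without large deviation principles or renewal theory. The moment bounds come from a last-exit inequality and Jensen's inequality, and convergence to equilibrium comes from monotonicity in the starting point. Their theorem on the survival of Markov branching processes with binomial disasters follows directly.
\end{abstract}

\section{Introduction}

Let a population reproduce as a Markov branching process, and let it be struck at Poisson times by disasters, each of which spares every individual independently with probability $p$. The generating function of the population size $\cZ$ can be written in terms of a real-valued process $\cX$, which solves $\dot X=\alpha(X)$ between the points of a Poisson process and is multiplied by $p$ at these points. In particular, the probability that a single ancestor has descendants at time $t$ is $\E[X_t]$. One would therefore like to know when such a \emph{$p$-jump process} tends to zero, how fast its moments decay if it does, and what it converges to otherwise.

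\noindent
The extinction criterion for $\cZ$ goes back to \cite{KSN}. Exponential rates of survival in an i.i.d.\ random environment are studied in \cite{Liu}, and \cite{BPS} obtain finer asymptotics for continuous state branching processes with catastrophes. For general $p$-jump processes, the three questions above are addressed by the main theorem of \citet[Theorem~1]{HP}, from which these authors derive the decay rate of $\Pw(Z_t>0)$ for every offspring distribution. Since then, \cite{BL} have obtained the extinction criterion for birth-catastrophe chains from Lyapunov functions, and \cite{GHL} have studied recurrence of flows with catastrophes, mainly for a class of jump kernels that excludes a fixed factor. We know of no proof of the theorem on $p$-jump processes other than the original one.

That proof takes its sharper upper bound from Cram\'er's theorem. For the lower bounds, it compares $\cX$ with an explicitly solvable logistic process and invokes a sample path large deviation principle. For convergence, it estimates return times and applies the limit theorems for regenerative processes. The logistic comparison needs a parabola below $\alpha$, so that offspring distributions of infinite variance require a further approximation.

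\noindent
We replace these steps by two observations. First, after its last visit above a small level, $\cX$ has a growth rate that is at least about $\alpha'(0)$. Together with Jensen's inequality this gives both lower bounds, with no parabola, and it also keeps the limit law away from zero. Second, the moments of the process started at the top of the state space decrease in time, and their decrements bound the difference to any other starting point. This gives convergence without any study of return times. Beyond basic facts on differential equations and the Poisson process, the proof uses only Doob's maximal inequality and, for the time averages, martingale convergence and Birkhoff's theorem.

\noindent
The individual devices are classical. Exponential moments for upper bounds and a change of measure for lower bounds are the usual tools of large deviation theory (see \citealp{DZ}). The last-exit argument with time reversal is familiar from queueing \citep{Loynes}. Stability of monotone Markov processes goes back to \cite{DF}; our argument is closest to the criterion of \cite{KS} for processes that can get below any given state. The use of harmonic functions to extend Birkhoff's theorem to all starting points follows \citet[Section~17.1]{MT}. The duality, and the derivation of the moment recursion from stationarity, are those of \cite{HP}. We prove what we need of each.

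~

\noindent
Section~\ref{S:res} states the limit theorem (Theorem~\ref{T1}) and its application to branching processes (Theorem~\ref{T2}). They are proved in Sections~\ref{S:pdmp} and~\ref{S:bp}, respectively. The time-inhomogeneous and continuous state extensions in \cite{HP} are not treated here.

\section{Results}\label{S:res}

For $p\in(0,1)$ and $r>0$ we write
\[
 \ell:=\log\tfrac1p,\qquad J(r):=1-r+r\log r,
\]
so that $J(\frac1\gamma)=1-\frac1\gamma(1+\log\gamma)$.

\subsection{$p$-jump Processes}

\begin{definition}\label{D1}
Let $p\in(0,1)$ and $\alpha:I\to\R$ with $\alpha(0)\ge0$, where either $I=[0,\upsilon]$, $\upsilon>0$ and $\alpha(\upsilon)\le0$, or $I=[0,\infty)$ and $\alpha(x)\le0$ for all large $x$. A \emph{$p$-jump process with drift $\alpha$} is a right-continuous Markov process $\cX=(X_t)_{t\ge0}$ on $I$ that is multiplied by $p$ at the jump times of a unit-rate Poisson process $(N_t)$ and solves $\dot X_t=\alpha(X_t)$ in between. For $x\in I^*:=I\setminus\{0\}$ we call $g(x):=\alpha(x)/x$ the \emph{growth rate}.
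\end{definition}

\begin{theorem}[Convergence of $p$-jump processes]\label{T1}
In the setting of Definition~\ref{D1}, suppose that $\alpha$ is locally Lipschitz on $I^*$ and that $\alpha'_0:=\lim_{x\to0}g(x)$ exists in $(-\infty,\infty]$. Put $\hat\alpha:=\sup_{I^*}g$. For every starting point $X_0\in I^*$, the $p$-jump process exists, and the following holds for all real $k>0$.
\begin{enumerate}
\item If $\hat\alpha<\ell$, then $X_t\to0$ almost surely. The moments satisfy
\begin{align}
 \limsup_{t\to\infty}\tfrac1t\log\E[X_t^k]&\le-(1-p^k-\hat\alpha k)
   &&\text{if }\hat\alpha<\infty,\tag{$U_1$}\\
 \limsup_{t\to\infty}\tfrac1t\log\E[X_t^k]&\le-J(\hat\alpha/\ell)
   &&\text{if }p^k\ell<\hat\alpha<\ell,\tag{$U_2$}
\intertext{and, for every real $\delta\le\alpha'_0$ and any value of $\hat\alpha$,}
 \liminf_{t\to\infty}\tfrac1t\log\E[X_t^k]&\ge-(1-p^k-\delta k)
   &&\text{if }\delta\le p^k\ell,\tag{$L_1$}\\
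 \liminf_{t\to\infty}\tfrac1t\log\E[X_t^k]&\ge-J(\delta/\ell)
   &&\text{if }\delta>0.\tag{$L_2$}
\end{align}
\item If $\alpha'_0>\ell$, let $x_\alpha$ be the smallest positive zero of $\alpha$. Then $X_t$ converges weakly to a random variable $X_\infty$ with values in $(0,x_\alpha)$, whose law is the only stationary distribution on $I^*$. Moreover,
\begin{align}\label{eq:moments}
 \E[X_\infty^{-1}\alpha(X_\infty)]=\ell,\qquad
 \E[X_\infty^k]=\frac k{1-p^k}\E[X_\infty^{k-1}\alpha(X_\infty)],
\end{align}
and every bounded measurable $f:I\to\R$ satisfies
\[
 \frac1t\int_0^tf(X_s)\,ds\xrightarrow{t\to\infty}\E[f(X_\infty)]\qquad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with Theorem 1 of \citealp{HP}]\
\begin{enumerate}
\item There, $\alpha$ is either Lipschitz on $I$, or locally Lipschitz on $I^*$ with $\alpha'_0=\infty$. Both cases are covered, since a Lipschitz constant $L$ and $\alpha(0)\ge0$ give $g\ge-L$. The lower bounds are stated there for $\alpha(x)\ge\delta x-\vartheta x^2$, which implies our condition $\delta\le\alpha'_0$.
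\item The exclusion of the state $0$ is implicit there. One may add this state, letting the flow from $0$ be the limit of the flows from $x\downarrow0$. If the process then rests at $0$, the upper bounds are trivial for $X_0=0$, the lower bounds and \emph{2.}\ are false, and the point mass at $0$ is stationary. Otherwise $\alpha'_0=\infty$ and the process leaves $0$ at once, as it does for continuous $\alpha$ with $\alpha(0)>0$. In this case $X_1>0$, so the Markov property at time $1$ extends the theorem to $X_0=0$, with uniqueness on all of $I$.
\end{enumerate}
\end{remark}

\subsection{Branching Processes with Binomial Disasters}

\begin{definition}\label{D2}
Let $\lambda,\kappa>0$ and $p\in[0,1)$, and let $(q_j)_{j\ge0}$ be a distribution on $\N_0$ with generating function $h$ and mean $\mu\le\infty$. Starting from $z\in\N$ individuals, each individual is independently replaced at rate $\lambda$ by a $(q_j)$-distributed number of children. Disasters arrive independently at rate $\kappa$ and retain each individual independently with probability $p$. The population size is denoted by $\cZ=(Z_t)_{t\ge0}$.
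\end{definition}

\noindent
If $\mu=\infty$, the population may become infinite in finite time. It then stays infinite, unless $p=0$, in which case the first disaster removes it.

\begin{theorem}[\citealp{HP}, Theorem 2]\label{T2}
If $p=0$, then $\cZ$ dies out almost surely and $-\frac1t\log\Pw(Z_t>0)\to\kappa+\max\{\lambda(1-\mu),0\}$. For $p>0$, put $\nu:=\lambda(\mu-1)/(\kappa\ell)$.
\begin{enumerate}
\item If $\nu\le1$, then $\cZ$ dies out almost surely and
\[
 \lim_{t\to\infty}-\tfrac1t\log\Pw(Z_t>0)=
 \begin{cases}(1-p)\kappa-\lambda(\mu-1)&\text{if }\nu\le p,\\
 \kappa J(\nu)&\text{if }p<\nu\le1.\end{cases}
\]
\item If $\nu>1$, let $x_*$ be the smallest fixed point of $h$ in $[0,1]$. Then
\[
 0<\Pw(Z_t\to\infty)=1-\Pw(Z_t\to0)=\sum_{k=1}^z\binom zk(-1)^{k-1}\E[X^k]<1-x_*^z
\]
for a random variable $X$ on $(0,1-x_*)$ with $\E[X^{-1}(1-h(1-X))]=1+\kappa\ell/\lambda$ and
\[
 \E[X^k]=\frac{\lambda k}{\lambda k+\kappa(1-p^k)}\E[X^{k-1}(1-h(1-X))],\qquad k\ge1.
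\]
\end{enumerate}
\end{theorem}

\section{Piecewise Deterministic Markov Processes}\label{S:pdmp}

\subsection{Preparation: Construction and a Last-Exit Bound}

Fix $M\in I$ with $M\ge X_0$ and $\alpha(M)\le0$. On $(0,M]$, the function $g$ is continuous and bounded below. Hence a solution of $\dot x=\alpha(x)$ started in $(0,M]$ can neither exceed $M$ nor reach $0$ in finite time. The Picard--Lindel\"of theorem gives a flow $(\varphi_t)_{t\ge0}$ on $(0,M]$, and each $\varphi_t$ is continuous and strictly increasing. Alternating this flow with multiplication by $p$ constructs $\cX$. For a fixed path of $N$, the value $X_t$ is a continuous, increasing function of $X_0$, and
\begin{align}\label{eq:exp}
 X_t=X_s\exp\Big(\int_s^tg(X_u)\,du-\ell(N_t-N_s)\Big),\qquad s\le t.
\end{align}
A subscript on $\Pw$ or $\E$ indicates the starting point or the initial law.

\begin{lemma}\label{L}
Let $a<\alpha'_0$ and $S_t:=at-\ell N_t$. There is $c>0$ such that, for every path of $N$ and every $t$,
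\[
 \log X_t\ge\log c+\inf_{s\le t}(S_t-S_s).
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon\in(0,X_0]$ with $g\ge a$ on $(0,\varepsilon)$, and let $\sigma:=\sup\{s\le t:X_s\ge\varepsilon\}$. Then $X_\sigma\ge p\varepsilon$ and $g(X_u)\ge a$ for $u\in(\sigma,t]$. So \eqref{eq:exp} gives $X_t\ge p\varepsilon\,e^{S_t-S_\sigma}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of 1]
\emph{Upper bounds.} By \eqref{eq:exp}, $X_t\le M\min\{1,e^{\hat\alpha t-\ell N_t}\}$. If $\hat\alpha<\ell$, this tends to $0$ almost surely, because $N_t/t\to1$. For $\theta\in[0,k]$ we have $\min\{1,y\}^k\le y^\theta$, and therefore
\[
 \E[X_t^k]\le M^ke^{\theta\hat\alpha t}\,\E[p^{\theta N_t}]=M^ke^{-t(1-p^\theta-\hat\alpha\theta)}.
\]
The choice $\theta=k$ gives $(U_1)$. If $p^k\ell<\hat\alpha<\ell$, the strictly concave function $1-p^\theta-\hat\alpha\theta$ is maximal at the point $\theta\in(0,k)$ with $p^\theta=\hat\alpha/\ell$, where it equals $J(\hat\alpha/\ell)$. This gives $(U_2)$ and shows that it improves on $(U_1)$.

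\medskip\noindent
\emph{Lower bounds.} Let $\E^r$ denote expectation when $N$ has rate $r>0$. For $s\le t$,
\[
 S_t-S_s\ge-t(r\ell-a)^+-2\ell\sup_{u\le t}|N_u-ru|,
\]
and by Doob's $L^2$-inequality the supremum has $\E^r$-mean at most $2\sqrt{rt}$. Thus Lemma~\ref{L}, with $a\uparrow\delta$, yields
\begin{align}\label{eq:log}
 \liminf_{t\to\infty}\tfrac1t\E^r[\log X_t]\ge-(r\ell-\delta)^+.
\end{align}
On $[0,t]$, the law of the unit-rate Poisson process has density $r^{-N_t}e^{(r-1)t}$ with respect to the law for rate $r$. By Jensen's inequality,
\[
 \log\E[X_t^k]=\log\E^r\big[X_t^k\,r^{-N_t}e^{(r-1)t}\big]\ge k\,\E^r[\log X_t]-tJ(r).
\]
Hence, for every $r>0$,
\[
 \liminf_{t\to\infty}\tfrac1t\log\E[X_t^k]\ge-k(r\ell-\delta)^+-J(r).
\]
Now $r=p^k$ gives $(L_1)$, and $r=\delta/\ell$ gives $(L_2)$. (The bound $(L_1)$ never exceeds $-J(p^k)$ in its range, and $J$ decreases strictly on $(0,1]$. So $(L_2)$ is the better bound when $p^k\ell<\delta\le\ell$.)
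\end{proof}

\begin{proof}[Proof of 2]
Since $\alpha$ is positive near $0$ and $\alpha(M)\le0$, the zero $x_\alpha\in(0,M]$ exists, and $\alpha>0$ on $(0,x_\alpha)$.

\medskip\noindent
\emph{Convergence.} Fix $x\in(0,M]$ and choose $n$ with $p^nM<x$. For $s\le1$, on the event $\{N_s=n\}$, the path started at $M$ stays in a fixed compact subset of $(0,M]$ up to time $s$, by \eqref{eq:exp}. If $K$ bounds $g$ on this set, then $X_s\le p^nMe^{Ks}$. We can therefore fix a small $s>0$ such that $w:=\Pw_M(X_s\le x)>0$.

Let $j\in\N$ and $F_t(y):=\E_y[X_t^j]$, which increases in $y$. By the Markov property, $F_{t+u}(M)=\E_M[F_t(X_u)]\le F_t(M)$, so $F_t(M)$ converges as $t\to\infty$. For $u=s$, the same identity gives $F_{t+s}(M)\le wF_t(x)+(1-w)F_t(M)$. Consequently,
\[
 0\le F_t(M)-F_t(x)\le\frac{F_t(M)-F_{t+s}(M)}w\xrightarrow{t\to\infty}0.
\]
So all moments of $X_t$ converge, and $X_t$ converges weakly to a law $\pi$ on the compact interval $[0,M]$. This law is the same for all starting points in $I^*$, because any two of them lie below a common $M$.

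\medskip\noindent
\emph{The limit law.} Apply Lemma~\ref{L} with $a\in(\ell,\alpha'_0)$. By time reversal, $\inf_{s\le t}(S_t-S_s)$ has the law of $\inf_{s\le t}S_s$. The latter is at least $\inf_{s\ge0}S_s$, which is almost surely finite since $S_s/s\to a-\ell>0$. Hence the laws of $\log X_t$ are tight, and $\pi(\{0\})=0$. Starting in $X_0=M=x_\alpha$ shows that $\pi$ is carried by $(0,x_\alpha]$.

If $f$ is bounded and continuous on $I^*$, so is $y\mapsto\E_y[f(X_s)]$. Therefore
\[
 \E_\pi[f(X_s)]=\lim_{t\to\infty}\E_x[f(X_{t+s})]=\pi(f),
\]
and $\pi$ is stationary. Any stationary law $\pi'$ on $I^*$ satisfies $\pi'(f)=\E_{\pi'}[f(X_t)]\to\pi(f)$ by dominated convergence, so $\pi'=\pi$. Under $\Pw_\pi$, the event $X_1=x_\alpha$ requires $X_0=x_\alpha$ and $N_1=0$. Thus $\pi(\{x_\alpha\})\le e^{-1}\pi(\{x_\alpha\})$, and $\pi$ is carried by $(0,x_\alpha)$.

\medskip\noindent
\emph{Time averages.} For bounded measurable $f$, put
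\[
 A:=\limsup_{t\to\infty}\frac1t\int_0^tf(X_s)\,ds,\qquad H(x):=\E_x[A].
\]
As $A$ is invariant under time shifts, $\E_x[A\mid X_s,\,s\le t]=H(X_t)$. In particular $H(x)=\E_x[H(X_t)]$, and since a jump occurs before time $t$ with probability at most $t$,
\[
 |H(x)-H(\varphi_t(x))|\le2\|f\|_\infty\,t.
\]
For $0<x<y<x_\alpha$, the flow moves from $x$ to $y$ in time $\int_x^ydu/\alpha(u)$. So $H$ is continuous on $(0,x_\alpha)$, and hence $\pi$-almost everywhere. Weak convergence now gives $H(x)=\lim_t\E_x[H(X_t)]=\pi(H)$ for all $x\in I^*$. By martingale convergence,
\[
 A=\lim_{t\to\infty}H(X_t)=\pi(H)=\E_\pi[A]\qquad\Pw_x\text{-almost surely.}
\]
Birkhoff's theorem states that the time averages of a bounded stationary process converge almost surely. Under $\Pw_\pi$ they all have mean $\pi(f)$, so $\E_\pi[A]=\pi(f)$. Replacing $f$ by $-f$ takes care of the lower limit.

\medskip\noindent
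\emph{Moments.} Along every path,
\[
 X_1^k-X_0^k=k\int_0^1X_s^k\,g(X_s)\,ds-(1-p^k)\int_0^1X_{s-}^k\,dN_s.
\]
Take expectations under $\Pw_\pi$. The first integrand is bounded below, and the second is bounded and predictable, so
\[
 \E[X_\infty^k\,g(X_\infty)]=\frac{1-p^k}k\,\E[X_\infty^k].
\]
This is the second identity in \eqref{eq:moments}. For the first, divide by $M^k$ and let $k\downarrow0$. Since $(X_\infty/M)^k\uparrow1$ and $g$ is bounded below, monotone convergence gives $\E[g(X_\infty)]=\ell$.
\end{proof}

\section{Branching Processes with Binomial Disasters}\label{S:bp}

\subsection{Preparation: Duality}

After a linear time change, which replaces $\lambda$ by $\lambda/\kappa$, we may assume $\kappa=1$. On $I=[0,1]$ let $\alpha(x):=\lambda(1-x-h(1-x))$. This function is smooth on $(0,1]$, with $\alpha(0)=0$ and $\alpha(1)\le0$. In terms of the tails $Q_j:=\sum_{i>j}q_i$, which add up to $\mu$,
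\begin{align}\label{eq:g}
 g(x)=\lambda\Big(\sum_{j\ge0}Q_j(1-x)^j-1\Big),\qquad\text{so that}\qquad\hat\alpha=\alpha'_0=\lambda(\mu-1).
\end{align}

\begin{lemma}\label{L:dual}
Let $p>0$, and let $\cX$ be the $p$-jump process with drift $\alpha$ and $X_0=1$. Then
\[
 \E[X_t]\le\Pw(Z_t>0)=\E[1-(1-X_t)^z]\le z\,\E[X_t].
\]
\end{lemma}

\begin{proof}
Let $x\in(0,1]$, and read $0^0=1$ and $(1-x)^\infty=0$. Without disasters, the generating function $G_t$ of the progeny of one individual solves the backward equation $\partial_tG_t=\lambda(h(G_t)-G_t)$ \citep[Chapter~III]{AN}, which means $G_t(1-x)=1-\varphi_t(x)$. So a period of length $t$ without disasters transforms the function $m\mapsto(1-x)^m$ into $m\mapsto(1-\varphi_t(x))^m$, while a disaster transforms it into $m\mapsto(1-px)^m$. Given the disaster times $\tau_1<\dots<\tau_n$ in $[0,t]$, the mean of $(1-x)^{Z_t}$ is therefore $(1-Y)^z$, where
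\[
 Y=\varphi_{\tau_1}\big(p\,\varphi_{\tau_2-\tau_1}(\cdots p\,\varphi_{t-\tau_n}(x)\cdots)\big).
\]
This is the position at time $t$ of the $p$-jump process started in $x$ with jump times $t-\tau_i$, and these times again form a unit-rate Poisson process on $[0,t]$. Taking $x=1$ gives the equality. The inequalities follow from $y\le1-(1-y)^z\le zy$ on $[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
\emph{1.} By \eqref{eq:g}, $\hat\alpha=\alpha'_0=\nu\ell$. For $\nu<1$, Theorem~\ref{T1}.\emph1 gives $X_t\to0$, and its upper and lower bounds coincide for $k=1$ and $\delta=\nu\ell$. Lemma~\ref{L:dual} turns this into the assertion.

For $\nu=1$, the rate is $J(1)=0$ by $(L_2)$ and $X_t\le1$. To prove extinction, note that $Q_1>0$ because $\mu>1$, and that $\ell-g(x)\ge\lambda Q_1x$ by \eqref{eq:g}. Also, $\E[X_t]$ is non-increasing, being the survival probability for $z=1$. Hence \eqref{eq:exp} gives
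\[
 \lambda Q_1\E[X_t]\le\frac1t\int_0^t\E[\ell-g(X_s)]\,ds=-\frac1t\E[\log X_t].
\]
The right side tends to $0$ by \eqref{eq:log} with $r=1$ and $\delta=\ell$. So $\Pw(Z_t>0)\to0$.

\medskip\noindent
\emph{2.} From each state in $\N$, a single disaster can lead to the absorbing state $0$. These states are thus transient, and almost surely $Z_t\to0$ or $Z_t\to\infty$. Since $\mu>1$, the function $h$ is strictly convex and has at most one fixed point other than $1$, whence $x_\alpha=1-x_*$. By Theorem~\ref{T1}.\emph2 and Lemma~\ref{L:dual}, the survival probability is $\E[1-(1-X)^z]$ with $X:=X_\infty\in(0,1-x_*)$. This gives the formula and both strict inequalities. The identities for $X$ follow from \eqref{eq:moments} and $1-h(1-x)=x+\alpha(x)/\lambda$.

\medskip\noindent
Finally, let $p=0$. Survival requires that no disaster has occurred, so
\[
 e^{-t}\varphi_t(1)\le\Pw(Z_t>0)\le ze^{-t}\varphi_t(1).
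\]
Here $\varphi_t(1)$ decreases to some $u\ge0$, and $\frac1t\log\varphi_t(1)=\frac1t\int_0^tg(\varphi_s(1))\,ds$. If $u=0$, this tends to $\alpha'_0$, which must then be non-positive. If $u>0$, it tends to $0=g(u)\le\alpha'_0$. In both cases the limit is $\min\{\lambda(\mu-1),0\}$, as required.
\end{proof}

\end{document}
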